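\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\ov}{\overline}

\title{The subtle Stiefel--Whitney ideal of a quadratic form}
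\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smirnov and Vishik showed that $j$ belongs to the $J$-invariant of a quadratic form if the subtle Stiefel--Whitney class $u_{2j+1}$ lies in the ideal generated by the lower odd classes. We disprove the converse. For every $r\geq3$ it fails at $j=2^r$ for a form of Clifford index $2^r$, and this range of indices is sharp.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation from quadratic forms}

Let $q$ be a quadratic form of even dimension and trivial discriminant, over a field of characteristic different from $2$ that contains $\sqrt{-1}$. Smirnov and Vishik \cite[Section 3.2]{SV} proved the implication
\begin{equation}\label{eqn-SV}
u_{2j+1}(q)\in\big(u_1(q),u_3(q),\ldots,u_{2j-1}(q)\big)\quad\Longrightarrow\quad j\in J(q).
\end{equation}
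The right-hand side is a statement about algebraic cycles. Vishik's \emph{$J$-invariant} $J(q)$ records which of the standard generators $e_j$ of the mod $2$ Chow ring of the maximal orthogonal Grassmannian of $q$ are defined over the base field \cite{Vi1}. It controls the motivic decomposition and the canonical $2$-dimension of this variety \cite{EKM,PSZ}, and it enters the construction of fields with new $u$-invariants \cite{Vi2}. For recent computations and applications, see \cite{LSZ}.

The left-hand side is a statement about characteristic classes. The \emph{subtle Stiefel--Whitney classes} $u_i(q)$ of \cite{SV} lie in the motivic cohomology ring of a \v{C}ech simplicial scheme $\cX_q$, and the ideal is taken in that ring. These classes are much finer than Milnor's Stiefel--Whitney classes. For instance, they detect every power of the fundamental ideal of the Witt ring.

The converse of \eqref{eqn-SV} would compute the whole $J$-invariant from characteristic classes by a test of ideal membership. It is not established in \cite{SV}, and to our knowledge it has remained open. The available evidence is in its favor. The motive of the Grassmannian is a tensor product of cones on the odd subtle classes, and the converse holds for all $j$ below the first integer missing from $J(q)$ \cite{SV}. Tanania's relations for $\Spin$-torsors \cite[Section 10]{Ta} imply that it holds at every power of $2$ when $q$ has trivial Clifford invariant.

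We show that the converse is false. The obstruction is the action of the special orthogonal group on cycles on the torsor of $q$. A relation between subtle classes forces this action to be linear on some cycle representing $e_j$, and we construct forms for which it is nonlinear on all such cycles.

Three earlier ideas are used. Petrov and Semenov \cite{PS} study the $J$-invariant through the coaction of the Chow ring of the group. Toda \cite{Toda} uses the effect on Chern classes of tensoring with a line bundle to compute the cohomology of classifying spaces of projective groups. Finally, Karpenko \cite{Ka1,Ka2} found torsion in codimension $2$ on the Severi--Brauer varieties of generic algebras of exponent $2$ and index at least $8$, by comparing two filtrations on $K_0$. The class that carries our obstruction is a close relative of his, and we prove that it is nonzero by his method.

\subsection{Outline}

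Section \ref{sec-prelim} fixes notation and states the results that we quote. A reader who knows \cite{SV} needs only the notation of Subsection \ref{subsec-chow-G}.

Let $E$ be the torsor under $G=\SO(n)$ that defines $q$, and let $\mu:E\times G\to E$ be the action. In Section \ref{sec-linear} we restrict subtle classes to the $1$-skeleton of $\cX_q$. The odd classes give rise to elements $y_l\in\Ch^l(G)$ of the mod $2$ Chow ring of $G$. Proposition \ref{prop-linear} shows that if $u_{2j+1}(q)$ lies in the ideal generated by the lower classes, then there is a cycle $z\in\Ch^j(E)$ with
\begin{equation*}
\mu^*z=z\otimes1+1\otimes y_j+\sum_{0<l<j}a_l\otimes y_l.
\end{equation*}
No product of two or more of the $y_l$ is needed in this formula.

If the Clifford algebra of $q$ has index dividing $N=2^r$, then $N\in J(q)$. Our first result (Proposition \ref{prop-small}) is that for $N\leq4$ this is always accounted for by \eqref{eqn-SV}.

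Section \ref{sec-generic} treats the generic form of Clifford index $N$. The Chow ring of its torsor is generated by the Chern classes $c_2,\ldots,c_N$ of one vector bundle. For every geometrically nonzero cycle $z$ of codimension $N$, we find in $\mu^*z$ the nonzero term $c_2\otimes h^{N-2}$, where $h$ is the generator of $\Ch^1(G)$. The class $h^{N-2}$ cannot be written using products of fewer than $r-1$ of the $y_l$. This gives our main result, Theorem \ref{thm-main}: for every $N=2^r\geq8$ and every even $n\geq2N+2$, there is an $n$-dimensional form $q$ of trivial discriminant and Clifford index $N$ such that
\begin{equation*}
N\in J(q)\qquad\text{and}\qquad u_{2N+1}(q)\notin\big(u_1(q),u_2(q),\ldots,u_{2N}(q)\big).
\end{equation*}
Note that this ideal contains the even classes as well as the odd ones. The first example has dimension $18$, with $8\in J(q)$ and $u_{17}(q)$ outside the ideal.

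The appendix contains the two computations on the group $G$ that the proofs require.

\subsection{Future work}

Our examples have nontrivial Clifford invariant and dimension at least $18$. We do not know whether the converse of \eqref{eqn-SV} holds for forms of trivial Clifford invariant, or for all forms of dimension at most $16$.

The number of factors in the nonlinear term above grows with $r$. This suggests that a description of $J(q)$ inside the cohomology of $\cX_q$ should involve Massey products of the odd subtle classes, of unbounded order. It would be interesting to have such a description explicitly.

\section{Preliminaries}\label{sec-prelim}

\paragraph{Conventions.}
From now on all fields contain $\C$, and all quadratic forms are nondegenerate. We write $\ov{K}$ for an algebraic closure of a field $K$. For a $K$-variety $Y$ we set $\ov{Y}=Y_{\ov{K}}$, and a cycle class on $\ov{Y}$ is \emph{rational} if it comes from $Y$.

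Let $\Ch^b=\CH^b/2$, and let $\mH^{a,b}$ denote motivic cohomology with coefficients in $\Z/2$. If $Y$ is smooth, then \cite[Lecture 19]{MVW}
\begin{equation}\label{eqn-chow-line}
\mH^{2b,b}(Y)=\Ch^b(Y),\qquad \mH^{a,b}(Y)=0\quad\text{for }a>2b.
\end{equation}

Fix an even integer $n=2m\geq4$. Let $G=\SO(n)$ and $\Gt=\Spin(n)$, regarded as split groups over $\C$, and let $\varepsilon$ be the nontrivial element of the kernel of $\Gt\to G$. Torsors are right torsors. A $G$-torsor $E$ over $K$ defines an $n$-dimensional form $q$ of trivial discriminant, and every such form arises in this way. The \emph{Clifford invariant} of $q$ is the Brauer class of its Clifford algebra. Equivalently, it is the obstruction in $\mH^2(K,\mu_2)$ to lifting $E$ to a $\Gt$-torsor \cite{KMRT}. Its index is the \emph{Clifford index} of $q$.

\subsection{The $J$-invariant}

Let $X$ be a connected component of the variety of $m$-dimensional totally isotropic subspaces of $q$. Thus $X=E/P$ for a parabolic subgroup $P\subset G$. The ring $\Ch(\ov{X})$ is generated by classes $e_j\in\Ch^j(\ov{X})$ for $1\leq j\leq m-1$, with $e_j^2=e_{2j}$; here $e_j=0$ for $j\geq m$ \cite{Vi1}, \cite[Section 86]{EKM}. We use Vishik's convention
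\begin{equation*}
J(q)=\{0\}\cup\{j:1\leq j\leq m-1\text{ and }e_j\text{ is rational}\}.
\end{equation*}
The Picard group of $\ov{X}$ is generated by the line bundle $\cO(1)$ attached to a half-spin weight, and $c_1(\cO(1))=e_1$. The following fact is well known; see, for example, \cite{QSZ}.

\begin{lem}\label{lem-index}
Let $N=2^r\leq m-1$. If the Clifford index of $q$ divides $N$, then $N\in J(q)$.
\end{lem}
\begin{proof}
The Tits algebra of a half-spin weight represents the Clifford invariant. Hence $\cO(1)^{\oplus N}$ is defined over $K$ \cite{Pa}. Its top Chern class is $e_1^N=e_N$.
\end{proof}

\subsection{Subtle Stiefel--Whitney classes}

For a linear algebraic group $\Gamma$, let $B\Gamma$ be its nerve, the simplicial scheme with $p$-th term $\Gamma^p$. By \cite[Theorem 3.1.1]{SV}, the motivic cohomology of $B\Orth(n)$ is a polynomial ring over that of the base field, on generators
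\begin{equation*}
u_i\in\mH^{i,\lfloor i/2\rfloor}(B\Orth(n)),\qquad 1\leq i\leq n.
\end{equation*}
Under topological realization, $u_i$ goes to the Stiefel--Whitney class $w_i$. We use the same symbols for the restrictions of these classes to $BG$. There $u_1=0$, because $G$ is connected. By convention $u_0=1$ and $u_i=0$ for $i>n$.

Let $\cX_q$ be the \v{C}ech simplicial scheme of $E$, with $p$-th term $E^{p+1}$. It has a classifying map
\begin{equation*}
f:\cX_q\to BG,\qquad (x,\,xg_1,\,xg_1g_2,\,\ldots,\,xg_1\cdots g_p)\mapsto(g_1,\ldots,g_p).
\end{equation*}
The subtle Stiefel--Whitney classes of $q$ are $u_i(q)=f^*u_i$. In \cite{SV} the $\Orth(n)$-torsor of $q$ is used in place of $E$. That torsor is a disjoint union of two copies of $E$, so the two \v{C}ech simplicial schemes are weakly equivalent and the definitions agree.

The next three properties are needed only in Subsection \ref{subsec-small}. All forms in them have even dimension and trivial discriminant.

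\begin{prop}[\cite{SV,Ta}]\label{prop-quoted}
\begin{enumerate}
\item If $q'$ is hyperbolic over the function field of $E$, then there is a morphism $\cX_q\to\cX_{q'}$ in the simplicial homotopy category \cite[Section 2.3]{SV}.
\item If $d$ is odd, then the pullback of $u_d(q\perp q')$ to $\cX_q\times\cX_{q'}$ is $\sum_i u_i(q)u_{d-i}(q')$ \cite[Section 3.1]{SV}.
\item If $\theta$ has trivial Clifford invariant, then $u_1(\theta)=u_2(\theta)=0$ and
\begin{equation}\label{eqn-Tanania}
\sum_{i=0}^{2^k}u_{2^k-i}(\theta)\,u_{2^k+1+i}(\theta)=0
\end{equation}
for $k\geq0$ with $2^{k+1}+1\leq\dim\theta$ \cite[Section 10]{Ta}.
\end{enumerate}
\end{prop}

Taking $k=0,1,2$ in turn in \eqref{eqn-Tanania} gives
\begin{equation}\label{eqn-359}
u_3(\theta)=u_5(\theta)=u_9(\theta)=0.
\end{equation}

\subsection{The Chow ring of the group}\label{subsec-chow-G}

Let $L$ be the line bundle on $G$ associated with the double cover $\Gt\to G$ and the sign character of $\langle\varepsilon\rangle$. Then $L^{\otimes2}$ is trivial. Set
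\begin{equation*}
h=c_1(L)\in\Ch^1(G).
\end{equation*}

Let $Y$ be a smooth variety over $K$, and let $B\subset G$ be a Borel subgroup. Since $G/B$ is cellular, $\Ch(Y\times G/B)=\Ch(Y)\otimes\Ch(G/B)$. The ring $\Ch(Y\times G)$ is the quotient of this ring by the first Chern classes of the line bundles attached to characters of $B$ \cite{Gr}. We obtain the K\"unneth formula
\begin{equation}\label{eqn-Kunneth}
\Ch(Y\times G)=\Ch(Y)\otimes\Ch(G).
\end{equation}
In particular, $\Ch(G)$ does not change under field extension.

For a $G$-torsor $E$, we choose a point $x\in E(\ov{K})$ and identify $\ov{E}$ with $\ov{G}=G_{\ov{K}}$ by $g\mapsto xg$. A class $z\in\Ch(E)$ then has a \emph{geometric class} $\ov{z}\in\Ch(G)$. It is the restriction of $\mu^*z$ to $\{x\}\times G$, where $\mu:E\times G\to E$ is the action.

\section{Linear cycles on a torsor}\label{sec-linear}

\subsection{Restriction to the $1$-skeleton}

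Let $Y_\bullet$ be a smooth simplicial scheme. Form the homotopy coequalizer $D(Y_\bullet)$ of its two face maps $Y_1\rightrightarrows Y_0$, by gluing the ends of $Y_1\times\Delta^1$ to $Y_0$. This is again a smooth simplicial scheme, and there is a natural map $D(Y_\bullet)\to Y_\bullet$. The quotient $D(Y_\bullet)/Y_0$ is the simplicial suspension of $(Y_1)_+$. So the pair $(D(Y_\bullet),Y_0)$ gives a natural exact sequence
\begin{equation}\label{eqn-les}
\mH^{a-1,b}(Y_0)\xrightarrow{\;d_0^*-d_1^*\;}\mH^{a-1,b}(Y_1)\xrightarrow{\;\partial\;}\mH^{a,b}(D(Y_\bullet))\longrightarrow\mH^{a,b}(Y_0).
\end{equation}
The cohomology of the pair is a module over the cohomology of $D(Y_\bullet)$, which acts through restriction to $Y_1\times\Delta^1$. Therefore
\begin{equation}\label{eqn-module}
b\cdot\partial(y)=\partial\big(d_1^*(b|_{Y_0})\cdot y\big)
\end{equation}
for classes $b$ on $Y_\bullet$ and $y$ on $Y_1$.

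First take $Y_\bullet=BG$, so that $Y_0=\Spec\,\C$ and $Y_1=G$. The first map in \eqref{eqn-les} is zero, and for $i\geq1$ the class $u_i$ restricts to zero on $Y_0$ by \eqref{eqn-chow-line}. Hence there is a unique class
\begin{equation*}
\sigma(u_i)\in\mH^{i-1,\lfloor i/2\rfloor}(G)\qquad\text{with}\qquad\partial\,\sigma(u_i)=u_i|_{D(BG)}.
\end{equation*}
For odd $i$ this is a class in the Chow ring, and we write
\begin{equation*}
y_l=\sigma(u_{2l+1})\in\Ch^l(G),\qquad 1\leq l\leq m-1.
\end{equation*}
The classes $y_l$ are nonzero by Lemma \ref{lem-cohomology}.

Now take $Y_\bullet=\cX_q$. Then $Y_0=E$ and $Y_1=E\times E\cong E\times G$. The face maps become the action $\mu$ and the projection to $E$, and the map $f$ becomes, on $Y_1$, the projection to $G$. By naturality of \eqref{eqn-les},
\begin{equation}\label{eqn-u-boundary}
u_i(q)|_{D(\cX_q)}=\partial\big(1\times\sigma(u_i)\big).
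\end{equation}

\subsection{The length of a cycle}

\begin{defn}
Let $P_\ell\subset\Ch(G)$ be the span of all products of at most $\ell$ of the classes $y_l$, including the empty product. A class $z\in\Ch(E)$ has \emph{length at most $\ell$} if
\begin{equation*}
\mu^*z\in\Ch(E)\otimes P_\ell
\end{equation*}
under the identification \eqref{eqn-Kunneth}. We call $z$ \emph{linear} if it has length at most $1$.
\end{defn}

Let $1\leq j\leq m-1$, and suppose that there is a relation
\begin{equation}\label{eqn-relation}
u_{2j+1}(q)=\sum_{i=1}^{2j}b_i\,u_i(q)
\end{equation}
in the motivic cohomology of $\cX_q$. We may take $b_i$ to be homogeneous of bidegree $(2j+1-i,\,j-\lfloor i/2\rfloor)$. Consider its restriction to $E$.
\begin{itemize}
\item If $i=2l$, the bidegree is $(2(j-l)+1,\,j-l)$, so $b_i|_E=0$ by \eqref{eqn-chow-line}.
\item If $i=2l+1$, the bidegree is $(2(j-l),\,j-l)$, so $a_l:=b_i|_E$ lies in $\Ch^{j-l}(E)$.
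\end{itemize}
Restrict \eqref{eqn-relation} to $D(\cX_q)$. Using \eqref{eqn-module}, \eqref{eqn-u-boundary} and $u_1(q)=0$, we get
\begin{equation*}
\partial\Big(1\otimes y_j+\sum_{0<l<j}a_l\otimes y_l\Big)=0.
\end{equation*}
By exactness of \eqref{eqn-les}, there is a class $z\in\mH^{2j,j}(E)=\Ch^j(E)$ such that
\begin{equation*}
\mu^*z=z\otimes1+1\otimes y_j+\sum_{0<l<j}a_l\otimes y_l.
\end{equation*}
So $z$ is linear. The classes $z$ and $a_l$ have positive codimension, so restricting to $\{x\}\times G$ gives $\ov{z}=y_j$. This establishes the following criterion.

\begin{prop}\label{prop-linear}
Let $1\leq j\leq m-1$. If $u_{2j+1}(q)$ lies in the ideal generated by $u_1(q),\ldots,u_{2j}(q)$, then there is a linear class $z\in\Ch^j(E)$ with $\ov{z}\neq0$.\hfill$\square$
\end{prop}

\subsection{Forms of small Clifford index}\label{subsec-small}

Before applying this criterion, we check that small Clifford indices cannot give counterexamples through Lemma \ref{lem-index}.

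\begin{prop}\label{prop-small}
Let $N=2^r$ with $r\leq2$. Let $q$ be a form of even dimension at least $2N+2$, with trivial discriminant and Clifford index dividing $N$. Then
\begin{equation*}
u_{2N+1}(q)\in\big(u_1(q),u_3(q),\ldots,u_{2N-1}(q)\big).
\end{equation*}
\end{prop}
\begin{proof}
Call this ideal $I$. There is a form $q'$ of dimension $2r+2$ and trivial discriminant with the same Clifford invariant as $q$. For $r=0$ it is the hyperbolic plane, and for $r=1$ it is the norm form of a quaternion algebra. For $r=2$ it is an Albert form, since an algebra of degree $4$ and exponent dividing $2$ is a product of two quaternion algebras. In each case, $q'$ is hyperbolic over any field that splits its Clifford invariant \cite[Section 16]{KMRT}. In particular, it is hyperbolic over the function field of $E$.

The form $\theta=q\perp q'$ has trivial Clifford invariant. By Proposition \ref{prop-quoted}, we can pull the classes of $q'$ and $\theta$ back to $\cX_q$, and there \eqref{eqn-359} becomes
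\begin{equation}\label{eqn-Whitney}
\sum_{i=0}^du_i(q)\,u_{d-i}(q')=0,\qquad d=3,5,9.
\end{equation}
Recall that $u_1(q)=u_1(q')=0$, and that $u_i(q')=0$ for $i>2r+2$.

The case $d=3$ of \eqref{eqn-Whitney} reads $u_3(q)=u_3(q')$. If $r=0$, the right-hand side is zero and we are done. Otherwise $u_3(q')\in I$, and the case $d=5$ gives $u_5(q)\equiv u_5(q')$ modulo $I$. If $r=1$, then $u_5(q')=0$ and we are done. If $r=2$, we conclude that all odd classes of $q'$ lie in $I$. Every term of \eqref{eqn-Whitney} with $d=9$, other than $u_9(q)$, has a factor that is an odd class of $q'$ or an odd class of $q$ of degree at most $7$. So $u_9(q)\in I$.
\end{proof}

\section{Nonlinear cycles on a generic torsor}\label{sec-generic}

Throughout this section, $N=2^r$ with $r\geq2$, and $n=2m\geq2N+2$.

\subsection{The generic form of Clifford index $N$}

Consider the group
\begin{equation*}
H=(\Gt\times\SL_N)/\langle(\varepsilon,-1)\rangle.
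\end{equation*}
It contains $\SL_N$ as a normal subgroup, and $H/\SL_N=G$. Embed $H$ in some $\GL_d$ and set $K=\C(\GL_d/H)$. Let $T$ be the generic fibre of $\GL_d\to\GL_d/H$. This is an $H$-torsor over $K$, so
\begin{equation*}
E=T/\SL_N
\end{equation*}
is a $G$-torsor over $K$. For the rest of the section, $q$ denotes the corresponding quadratic form.

The map $T\to E$ is an $\SL_N$-torsor. Let $\cV$ be the associated vector bundle of rank $N$ on $E$, and write $c_k=c_k(\cV)$. Note that $c_1=0$.

\begin{lem}\label{lem-generators}
The ring $\CH(E)$ is generated by $c_2,\ldots,c_N$.
\end{lem}
\begin{proof}
The variety $\GL_d$ is an open subset of the space of $d\times d$ matrices, on which $\SL_N$ acts linearly. By homotopy invariance and localization for equivariant Chow groups, the ring $\CH(B\SL_N)=\Z[c_2,\ldots,c_N]$ of \cite{EG,Tot} surjects onto $\CH(\GL_d/\SL_N)$. The latter surjects onto the Chow ring of the generic fibre of $\GL_d/\SL_N\to\GL_d/H$, which is $E$.
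\end{proof}

Next we compute the action of $G$ on these generators.

\begin{lem}\label{lem-action}
There is an isomorphism $\mu^*\cV\cong\cV\boxtimes L$ on $E\times G$. In particular, $\cV$ becomes $L^{\oplus N}$ on $\ov{E}\cong\ov{G}$.
\end{lem}
\begin{proof}
The map $T\times\Gt\to E\times G$ is a torsor under $\SL_N\times\langle\varepsilon\rangle$, and the action map $T\times\Gt\to T$ covers $\mu$. In $H$, the images of $\Gt$ and $\SL_N$ commute and $\varepsilon=-1$. Hence
\begin{equation*}
(ts)\cdot(g\varepsilon^a)=(tg)\cdot\big((-1)^as\big),\qquad t\in T,\ s\in\SL_N,\ g\in\Gt.
\end{equation*}
It follows that $\mu^*\cV$ is associated with the representation $(s,\varepsilon^a)\mapsto(-1)^as$, which is the external tensor product of the standard representation and the sign character. Restricting to $\{x\}\times G$ gives the second claim.
\end{proof}

Taking Chern classes modulo $2$, we find
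\begin{equation}\label{eqn-coaction}
\mu^*c_k=\sum_{i=0}^k\binom{N-i}{k-i}\,c_i\otimes h^{k-i}.
\end{equation}
Since $\binom{N}{k}$ is even for $0<k<N$, the geometric classes are
\begin{equation}\label{eqn-geometric}
\ov{c_k}=0\quad\text{for }0<k<N,\qquad\ov{c_N}=h^N.
\end{equation}

\begin{cor}\label{cor-index}
The form $q$ has Clifford index $N$, and $N\in J(q)$.
\end{cor}
\begin{proof}
The double cover $\Gt\times\SL_N\to H$ is the pullback of $\Gt\to G$, and it is also the pullback of $\SL_N\to\SL_N/\mu_2$. So the class of $T$ in $\mH^2(K,\mu_2)$ is both the Clifford invariant of $q$ and the class of an algebra of degree $N$. Thus the Clifford index divides $N$, and $N\in J(q)$ by Lemma \ref{lem-index}.

If the index divided $N/2$, then $e_1^{N/2}$ would be rational by the same lemma. A half-spin weight is nontrivial on $\varepsilon$, so $\cO(1)$ pulls back to $L$ along $\ov{E}\to\ov{X}$. Hence $h^{N/2}$ would be the geometric class of a cycle on $E$. It is nonzero by Lemma \ref{lem-cohomology}, which contradicts Lemma \ref{lem-generators} and \eqref{eqn-geometric}.
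\end{proof}

\subsection{The second Chern class}

Although $c_2$ is geometrically trivial modulo $2$, it does not vanish over $K$. To see this we use the filtration $F^\bullet$ on $K_0(E)$ by codimension of support. There is a surjective homomorphism of graded rings
\begin{equation}\label{eqn-graded}
\CH(E)\to\bigoplus_iF^i/F^{i+1},
\end{equation}
which takes $c_k$ to the class of $\gamma_k:=\gamma^k([\cV]-N)\in F^k$; see \cite[Section 2]{Ka2}.

\begin{prop}\label{prop-c2}
The class $c_2$ is nonzero in $\Ch^2(E)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem-generators} and \eqref{eqn-graded}, each quotient $F^i/F^{i+1}$ is spanned by the monomials of weight $i$ in $\gamma_2,\ldots,\gamma_N$, where $\gamma_k$ has weight $k$. The filtration is finite. So $F^3$ is spanned by the $\gamma_k$ with $k\geq3$ and by the products of two or more of $\gamma_2,\ldots,\gamma_N$.

We restrict these elements to $\ov{E}\cong\ov{G}$. Put $\xi=[L]-1\in K_0(\ov{G})$. Then $\xi^2=-2\xi$, because $L^{\otimes2}$ is trivial. By Lemma \ref{lem-action}, the class $[\cV]-N$ restricts to $N\xi$, and $\gamma_t(N\xi)=(1+\xi t)^N$. Therefore
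\begin{equation*}
\ov{\gamma_k}=\binom{N}{k}(-2)^{k-1}\xi.
\end{equation*}
In particular, $\ov{\gamma_2}=-(N-1)N\xi$. For $1\leq k\leq N$, the $2$-adic valuation of the coefficient is
\begin{equation*}
r-v_2(k)+k-1.
\end{equation*}
This is at least $r+1$ when $k\geq3$. Every $\ov{\gamma_k}$ with $k\geq2$ thus lies in $N\xi\,\Z$, and a product of two or more of them lies in $N^2\xi^2\,\Z\subseteq2N\xi\,\Z$. We conclude that
\begin{equation}\label{eqn-F3}
\text{the image of }F^3\text{ in }K_0(\ov{G})\text{ is contained in }2N\xi\,\Z.
\end{equation}

Suppose that $c_2\in2\,\CH^2(E)$. By Lemma \ref{lem-generators}, $\CH^2(E)$ is generated by $c_2$, so $ac_2=0$ for some odd integer $a$. Then $a\gamma_2\in F^3$. By \eqref{eqn-F3}, we have $bN\xi=0$ for some odd integer $b$. Lemma \ref{lem-K} now shows that $2^{m-1}$ divides $N$. This is impossible, since $m-1\geq N$.
\end{proof}

\subsection{Failure of the converse}

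Let $z\in\Ch^N(E)$ be a class with $\ov{z}\neq0$. By Lemma \ref{lem-generators},
\begin{equation*}
z=\lambda c_N+R(c_2,\ldots,c_{N-1}),\qquad\lambda\in\Z/2,
\end{equation*}
where every monomial of $R$ has at least two factors. By \eqref{eqn-geometric} we have $\ov{z}=\lambda h^N$, so $\lambda=1$.

We determine the component of $\mu^*z$ in $\Ch^2(E)\otimes\Ch^{N-2}(G)$. For $2\leq k<N$, the terms with $i=0$ and $i=1$ in \eqref{eqn-coaction} vanish, so $\mu^*c_k$ lies in $\Ch^{\geq2}(E)\otimes\Ch(G)$. It follows that
\begin{equation*}
\mu^*R(c_2,\ldots,c_{N-1})\in\Ch^{\geq4}(E)\otimes\Ch(G),
\end{equation*}
and $R$ contributes nothing. On the other hand,
\begin{equation*}
\mu^*c_N=\sum_{i=0}^Nc_i\otimes h^{N-i}.
\end{equation*}
The component in question is therefore
\begin{equation*}
c_2\otimes h^{N-2},
\end{equation*}
whatever the choice of $z$.

Suppose that $z$ has length at most $\ell$. The subspace $P_\ell$ is graded, and $c_2\neq0$ by Proposition \ref{prop-c2}. Hence $h^{N-2}\in P_\ell$. By Lemma \ref{lem-cohomology}, this forces $\ell\geq r-1$. We record the conclusion.

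\begin{prop}\label{prop-nonlinear}
If $z\in\Ch^N(E)$ has nonzero geometric class and length at most $\ell$, then $\ell\geq r-1$.\hfill$\square$
\end{prop}

\begin{thm}\label{thm-main}
Let $N=2^r$ with $r\geq3$, and let $n\geq2N+2$ be even. There is a finitely generated field extension $K$ of $\C$, and an $n$-dimensional quadratic form $q$ over $K$ of trivial discriminant and Clifford index $N$, such that
\begin{enumerate}
\item $N\in J(q)$;
\item $u_{2N+1}(q)$ does not lie in the ideal of $\mH^{*,*}(\cX_q)$ generated by $u_1(q),u_2(q),\ldots,u_{2N}(q)$.
\end{enumerate}
In particular, the converse of \eqref{eqn-SV} is false.
\end{thm}
\begin{proof}
Take the form $q$ constructed in this section. Its Clifford index and statement 1 are given by Corollary \ref{cor-index}. If statement 2 failed, then Proposition \ref{prop-linear} would give a linear class $z\in\Ch^N(E)$ with $\ov{z}\neq0$. Proposition \ref{prop-nonlinear} would then give $1\geq r-1$, contrary to the assumption $r\geq3$.
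\end{proof}

Together with Proposition \ref{prop-small}, the theorem determines exactly when a bound on the Clifford index is reflected in a relation between subtle classes.

\begin{cor}
For a power of two $N$, the following are equivalent:
\begin{enumerate}
\item Every form $q$ of even dimension at least $2N+2$, with trivial discriminant and Clifford index dividing $N$, satisfies $u_{2N+1}(q)\in(u_1(q),u_3(q),\ldots,u_{2N-1}(q))$.
\item $N\leq4$.\hfill$\square$
\end{enumerate}
\end{cor}

\begin{rem}
The threshold is visible in the term $c_2\otimes h^{N-2}$. Proposition \ref{prop-c2} applies to $N=4$ as well, but there $N-2=2$ has a single nonzero binary digit and the term gives no obstruction. For $N=8$ we have $N-2=2+4$, and $h^6$ is the first power that arises in this way and does not lie in $P_1$.
\end{rem}

\appendix
\section{Cohomology and $K$-theory of the special orthogonal group}

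The group $G(\C)$ is homotopy equivalent to the compact special orthogonal group. Both lemmas below are consequences of classical facts about this space.

\subsection{Cohomology}

For $1\leq i\leq n-1$, let $x_i\in\mH^i(G(\C);\Z/2)$ be the cohomology suspension of $w_{i+1}$, and set $x_i=0$ for $i\geq n$. By Borel's computation \cite{Bo}, the products of distinct elements of $\{x_1,\ldots,x_{n-1}\}$ form a basis of $\mH^*(G(\C);\Z/2)$, and
\begin{equation}\label{eqn-squares}
x_i^2=x_{2i}.
\end{equation}

The construction of $\sigma$ in Section \ref{sec-linear} commutes with topological realization, where it becomes the cohomology suspension. The class $x_1$ classifies the double cover $\Gt(\C)\to G(\C)$, and $L$ is the complexification of the corresponding real line bundle. So the cycle class map $\Ch(G)\to\mH^*(G(\C);\Z/2)$ satisfies
\begin{equation}\label{eqn-realization}
y_l\mapsto x_{2l},\qquad h\mapsto x_1^2=x_2.
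\end{equation}

\begin{lem}\label{lem-cohomology}
\begin{enumerate}
\item The classes $y_1,\ldots,y_{m-1}$ are nonzero.
\item If $1\leq k\leq m-1$ has exactly $s$ nonzero binary digits, then $h^k\notin P_{s-1}$. In particular, $h^k\neq0$, and $h^{N-2}\notin P_{r-2}$ whenever $4\leq N=2^r\leq m-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement 1 is immediate from \eqref{eqn-realization}. For statement 2, write $k=2^{a_1}+\cdots+2^{a_s}$ with distinct exponents. By \eqref{eqn-squares} and \eqref{eqn-realization}, the class $h^k$ maps to
\begin{equation*}
x_{2^{a_1+1}}\cdots x_{2^{a_s+1}}.
\end{equation*}
All the indices are at most $n-2$, so this is a basis element with $s$ factors. By repeated use of \eqref{eqn-squares}, a product of at most $s-1$ of the $x_i$ is either zero or a basis element with at most $s-1$ factors. Hence the image of $h^k$ is not in the image of $P_{s-1}$. Finally, $N-2=2+4+\cdots+2^{r-1}$ has $r-1$ nonzero binary digits.
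\end{proof}

\subsection{$K$-theory}

\begin{lem}\label{lem-K}
Let $\xi=[L]-1\in K_0(\ov{G})$. If $b\,\xi=0$ for an integer $b$, then $2^{m-1}$ divides $b$.
\end{lem}
\begin{proof}
The relation $b\,\xi=0$ already holds over a finitely generated $\C$-subalgebra of $\ov{K}$. Specializing at a $\C$-point of this subalgebra, we see that it holds in $K_0(G)$, and hence in the topological $K$-theory of $G(\C)$.

Consider the map $\RP^{n-1}\to G(\C)$ that sends a real line to the product of the reflection along that line with a fixed reflection. It induces an isomorphism of fundamental groups. So it pulls $L$ back to the complexified tautological line bundle, and $\xi$ back to the standard generator of $\widetilde{K}^0(\RP^{2m-1})$. This group is cyclic of order $2^{m-1}$ \cite[Theorem 7.3]{Ad}.
\end{proof}

\end{document}
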